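\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathcal{C}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\dist}{dist}

\title{A simultaneous colorful polytopal KKM theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
McGinnis and Zerbib proved a sparse colorful KKM theorem for polytopes. It was extended to matroids by McGinnis and to selection structures by Sober\'on. Each of these results finds a point at which one admissible set of colors is balanced. We prove a theorem that contains all three and finds a single point serving a whole family of constraints, each with $t$ disjoint balanced sets. Its hypothesis is a Helly-type condition that weakens on faces of lower dimension. In particular, if $s\ge1$ and every $j$-dimensional face is covered $(t+s-1)(j+1)+1$ times, then at some point $t$ disjoint balanced sets remain after any $s$ colors are deleted. This bound is sharp on each face of a simplex. We also obtain a secretive envy-free division theorem for matroids, answering a question of McGinnis, a robust division theorem for several cakes, and Karasev's Tverberg theorem for hyperplanes without the prime power assumption.
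\end{abstract}

\maketitle

\section{Introduction}

Closed subsets $A_1,\dots,A_k$ of the simplex $\Delta^{k-1}=\conv\{e_1,\dots,e_k\}$ form a \emph{KKM cover} if each face lies in the union of the sets indexed by its vertices. Knaster, Kuratowski and Mazurkiewicz \cite{KKM} showed that such sets have a common point. Gale \cite{Gale} gave a colorful version, Shapley \cite{Shapley} allowed the sets to be indexed by faces, and Shih and Lee \cite{ShihLee} combined the two. Komiya \cite{Komiya} replaced the simplex by an arbitrary polytope, and Frick and Zerbib \cite{FZ} made his theorem colorful. Sober\'on \cite{SobFair} then found that the colors in Gale's theorem need not be covers individually. We describe the later results in a common notation.

Throughout, $P$ is a $(k-1)$-dimensional polytope, $p\in P$, and $F(P)$ is the set of non-empty faces of $P$, including $P$ itself. We put $k_\sigma=\dim\sigma+1$. For each \emph{color} $i\in[n]$ and each $\tau\in F(P)$ we are given a closed, possibly empty, set $A^i_\tau\subset P$ and a point $y^i_\tau\in\tau$. For $x\in\sigma\in F(P)$ let
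\[
N_\sigma(x)=\{i\in[n]\mid x\in A^i_\tau\text{ for some face }\tau\subset\sigma\}.
\]
The color $i$ is a \emph{Komiya cover} if it belongs to all the sets $N_\sigma(x)$. KKM covers are the Komiya covers of $\Delta^{k-1}$ in which only sets indexed by vertices are non-empty; for them we take $p$ to be the barycenter.

\begin{definition}[Balanced sets]
A set $B\subset[n]$ is \emph{balanced at $x$} if there are faces $\tau_i$, $i\in B$, with
\[
x\in\bigcap_{i\in B}A^i_{\tau_i}\qquad\text{and}\qquad p\in\conv\{y^i_{\tau_i}\mid i\in B\}.
\]
It is \emph{$t$-balanced at $x$} if it is a union of $t$ pairwise disjoint sets, each balanced at $x$.
\end{definition}

\begin{theorem}[McGinnis--Zerbib \cite{MZ}]\label{thm:MZ}
If $|N_\sigma(x)|\ge k$ whenever $x\in\sigma\in F(P)$, then some set of $k$ colors is balanced at some point.
\end{theorem}

The hypothesis says that any $n-k+1$ colors together form a Komiya cover, which is how it is phrased in \cite{MZ}. McGinnis \cite{McG} replaced cardinality by the rank in a matroid of rank $k$, and obtained a balanced basis. Sober\'on \cite{SobSel} recently went beyond matroids. For a simplicial complex $K$ on $[n]$ and $U\subset[n]$, let $K[U]$ consist of the faces of $K$ contained in $U$. A \emph{parallel expansion} of $K$ is formed by replacing each vertex by a non-empty finite set of copies. Its faces are the sets obtained from a face of $K$ by choosing one copy of each vertex.

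\begin{theorem}[Sober\'on \cite{SobSel}]\label{thm:sel}
Let $K$ be a simplicial complex on $[n]$ and $\mathcal L$ an upward closed family of subsets of $[n]$. Assume that for each $U\in\mathcal L$, all parallel expansions of $K[U]$ are $(k-2)$-connected and all maximal faces of $K[U]$ are maximal in $K$. If $N_\sigma(x)\in\mathcal L$ whenever $x\in\sigma\in F(P)$, then some maximal face of $K$ is balanced at some point.
\end{theorem}

This is the most general extension of Theorem \ref{thm:MZ} known to us. (The theorem of Mart\'inez-Sandoval and Olvera-Sampieri \cite{MO} goes in another direction, trading a weaker conclusion for fewer colors.) All these results produce one balanced set, and they ask as much at a vertex of $P$ as in its interior. We remove both limitations. Homology is taken over a fixed field.

\begin{definition}[Depth]
We write $\depth K\ge N$ if $\widetilde H_q(L)=0$ for every parallel expansion $L$ of $K$ and every $q\le N-2$.
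\end{definition}

For example, the independent sets of a matroid of rank $r$ form a complex of depth at least $r$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $t\ge1$, and let $\K$ be a non-empty family of simplicial complexes on $[n]$. Assume that
\begin{equation}\label{eq:main}
\depth\big((K_1\cap\dots\cap K_m)[N_\sigma(x)]\big)\ \ge\ t\,k_\sigma-m+1
\end{equation}
whenever $x\in\sigma\in F(P)$, $1\le m\le k_\sigma$, and $K_1,\dots,K_m\in\K$ are distinct. Then there is a point of $P$ at which every $K\in\K$ has a $t$-balanced face.
\end{theorem}

Theorem \ref{thm:sel}, and with it the theorems of \cite{MZ,McG}, follows from the case $t=1$, $\K=\{K\}$. Indeed, its hypothesis gives depth at least $k\ge k_\sigma$, and a face balanced at $x$ stays balanced when enlarged to a maximal face of $K[N_P(x)]$. Even in this case \eqref{eq:main} asks for less on every proper face. For instance, in Theorem \ref{thm:MZ} it is enough that $|N_\sigma(x)|\ge\dim\sigma+1$. The larger gain comes from allowing $|\K|>1$ and $t>1$, as the next two consequences show.

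\begin{theorem}\label{thm:robust}
Let $t\ge1$ and $s\ge0$, and put
\[
f(h)=\begin{cases}th&\text{if }s=0,\\ (t+s-1)h+1&\text{if }s\ge1.\end{cases}
\]
Assume that $|N_\sigma(x)|\ge f(k_\sigma)$ whenever $x\in\sigma\in F(P)$. Then there is a point $x\in P$ such that, whichever $s$ colors are deleted, the remaining colors contain $t$ pairwise disjoint sets balanced at $x$.

For $P=\Delta^{k-1}$ this becomes false if the bound is lowered by one on any single face.
\end{theorem}

Thus one color more than in Theorem \ref{thm:MZ} yields a point that withstands the loss of any color. Some cases were known for the simplex, with sets indexed by vertices and the bound $f(k)$ imposed on all faces. The case $t=1$ is due to Meunier and Su \cite{MS} for KKM covers, and to Sober\'on \cite{SobFair} in the sparse setting. Their proofs round a fractional assignment by Hall's theorem, a step that is not available for general points $y^i_\tau$. The case $s=0$ for KKM covers follows from the group division theorem of Segal-Halevi and Suksompong \cite{SS}.

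We can also say exactly which families of sets of colors can be served by one point. A matroid is \emph{free} if all sets are independent.

\begin{theorem}\label{thm:iff}
Let $M$ be a matroid on $[n]$ with rank function $r$, and let $\C$ be a non-empty family of subsets of $[n]$. Assume that
\begin{equation}\label{eq:iff}
r(C_1\cap\dots\cap C_m)\ge tk-m+1
\end{equation}
for all $1\le m\le k$ and all distinct $C_1,\dots,C_m\in\C$. If every color is a Komiya cover, then there is a point at which every $C\in\C$ contains an independent $t$-balanced set.

Conversely, if \eqref{eq:iff} fails, and $t=1$ or $M$ is free, then there are $n$ KKM covers of $\Delta^{k-1}$ with no such point.
\end{theorem}

We turn to applications. The first concerns a color whose choice is kept secret. For KKM covers such results go back to Woodall \cite{Woodall}; see also \cite{Asada,SobFair}.

\begin{theorem}\label{thm:secret}
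Let $k\ge2$, and let $M$ be a matroid on $[n]$ with $r(N_\sigma(x))\ge\min\{k_\sigma,k-1\}$ whenever $x\in\sigma\in F(P)$. Then there is a point $x\in P$ with the following property. For every $z\in P$ there are an independent set $B$ of size at most $k-1$ and faces $\tau_i$, $i\in B$, such that $x\in A^i_{\tau_i}$ for all $i\in B$ and $p\in\conv(\{z\}\cup\{y^i_{\tau_i}\mid i\in B\})$.
\end{theorem}

In cake division, the interval $[0,1]$ is cut into $k$ intervals, and each player names a possibly empty set of preferred pieces. We always assume that preferences are closed: the partitions in which a given player prefers a given piece form a closed set. McGinnis \cite{McG} asked for a secretive envy-free division theorem for matroids. Theorem \ref{thm:secret} supplies one.

\begin{theorem}\label{thm:cake}
Let $M$ be a matroid of rank $k\ge2$ on a set of players, and let $a$ be a player who is not a loop. Assume that in every partition into $k$ intervals, $a$ and the players who prefer a non-empty piece together span $M$. Then a partition can be chosen, without consulting $a$, so that whichever piece $a$ takes, the other pieces can be given to $k-1$ players who form a basis with $a$, each receiving a preferred piece.
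\end{theorem}

The second application is to $d$ cakes, each cut into $\ell$ intervals. Now players have closed preferences over $d$-tuples consisting of one piece from each cake. The case $s=0$, $t=1$ of the next result is the multiple-cake theorem of \cite{MZ}.

\begin{theorem}\label{thm:cakes}
Let $d\ge2$, let $k=d(\ell-1)+1$, and let $f$ be as in Theorem \ref{thm:robust}. Assume that in every partition at least $f(k)$ players prefer some $d$-tuple of non-empty pieces. Then there is a partition such that, whichever $s$ players leave, those who stay include $t$ disjoint teams of at least $\ell/(d-1)$ players each, and the members of any one team can be given pairwise disjoint preferred $d$-tuples.
\end{theorem}

The third application is geometric. Hyperplanes in $\R^d$ are in \emph{general position} if any $d$ of them meet in exactly one point and no $d+1$ of them meet. Any $d+1$ such hyperplanes bound a simplex.

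\begin{theorem}\label{thm:hyper}
For all $t,d\ge1$, any $t(d+1)$ hyperplanes in general position in $\R^d$ can be split into $t$ groups of size $d+1$ whose simplices have a common interior point.
\end{theorem}

Karasev \cite{KarDual} proved this when $t$ is a prime power, and conjectured that a common point exists for all $t$. Schnider and Sober\'on \cite{SchSob} proved a related theorem for all $t$, in which each group only needs positive regression depth at the common point. We have not found Theorem \ref{thm:hyper} for general $t$ in the literature.

Several ingredients of the proof of Theorem \ref{thm:main} are borrowed. Mapping $P$ into a parallel expansion is the method of \cite{SobSel}. Connectivity that grows with the dimension of a face is the hypothesis of the topological Hall theorem \cite{AH,Mesh}. The dimension count for an open cover in Section \ref{sec:tri} is in the spirit of the topological central point theorem \cite{KarTop}. The splitting into $t$ parts uses Sarkaria's tensor construction \cite{Sark}, in the form given by B\'ar\'any and Onn \cite{BO}. The main difficulty is to combine these without spending extra colors on the proper faces, and we resolve it with a family of Minkowski sums, one for each face.

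Section \ref{sec:prelim} collects the tools, and Section \ref{sec:tri} builds the triangulation on which the argument runs. Theorem \ref{thm:main} is proved in Section \ref{sec:main}. Section \ref{sec:sharp} treats Theorems \ref{thm:robust} and \ref{thm:iff}, and Section \ref{sec:appl} the applications.

\section{Preliminaries}\label{sec:prelim}

Triangulations are geometric. For a non-empty convex set $\rho\subset P$, let $\supp(\rho)$ be the smallest face of $P$ containing $\rho$. Every abstract complex contains the empty face. Chain complexes are augmented, so $\widetilde H_{-1}(L)=0$ means that $L$ has a vertex. We write $C(X)$ for the simplicial chain complex of $X$.

A parallel expansion of a matroid is a matroid of the same rank, and the independence complex of a matroid of rank $r$ is $(r-2)$-connected \cite{Bj}. This justifies the bound on its depth stated above.

We use the acyclic carrier lemma in the following form.

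\begin{lemma}\label{lem:carrier}
Let $X$ be a finite simplicial complex and $D$ an augmented chain complex. To each non-empty simplex $\alpha$ of $X$ assign an augmented subcomplex $D^\alpha\subset D$, with $D^{\alpha'}\subset D^\alpha$ for $\alpha'\subset\alpha$. Call a chain map $\varphi\colon C(X)\to D$ \emph{carried} if it is the identity in degree $-1$ and $\varphi(\alpha)\in D^\alpha$ for all $\alpha$.
\begin{enumerate}
\item If $D^\alpha$ has no homology in degree $\dim\alpha-1$ for each $\alpha$, then a carried map exists.
\item If $D^\alpha$ has no homology in degree $\dim\alpha$ for each $\alpha$, then any two carried maps are chain homotopic.
\end{enumerate}
\end{lemma}

\begin{proof}
Use induction on $\dim\alpha$. In (1), $\varphi(\partial\alpha)$ is a cycle of $D^\alpha$, and we let $\varphi(\alpha)\in D^\alpha$ be a chain that it bounds. In (2), start with $h=0$ in degree $-1$, and let $h(\alpha)\in D^\alpha$ be a chain bounded by the cycle $\varphi(\alpha)-\varphi'(\alpha)-h(\partial\alpha)$.
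\end{proof}

Next, let $Z=\sum_{v\in V}\Sigma_v$ be a finite Minkowski sum of polytopes, and let $G$ be a non-empty face of $Z$. The \emph{component} $G_v$ is the set of points of $\Sigma_v$ that occur as the $v$-th term in some representation of a point of $G$.

\begin{lemma}\label{lem:mink}
If $G$ is the set of maximizers on $Z$ of a linear functional $u$, then $G_v$ is the set of maximizers of $u$ on $\Sigma_v$, and $G=\sum_vG_v$. For non-empty faces $G',G$ we have $G'\subset G$ if and only if $G'_v\subset G_v$ for all $v$. For non-empty $V'\subset V$, the sum $\sum_{v\in V'}G_v$ is a face of $\sum_{v\in V'}\Sigma_v$ with components $G_v$.
\end{lemma}

\begin{proof}
A sum $\sum z_v$ with $z_v\in\Sigma_v$ maximizes $u$ exactly when each term does. This gives the first and last assertions. The second follows from the definition of $G_v$ and from $G=\sum_v G_v$.
\end{proof}

Finally, fix vectors $b_1,\dots,b_t$ that span $\R^{t-1}$ and sum to zero. Up to scaling, this is their only linear relation. For $y\in\R^{k-1}$ write $\hat y=(y,1)\in\R^k$, and let $E=\R^k\otimes\R^{t-1}$. When $t=1$ we have $E=\{0\}$.

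\begin{lemma}\label{lem:sark}
Let $y_1,\dots,y_l\in\R^{k-1}$ and $j_1,\dots,j_l\in[t]$. If the points $(y_a,\hat y_a\otimes b_{j_a})\in\R^{k-1}\times E$ have $0$ in their convex hull, then $0\in\conv\{y_a\mid j_a=j\}$ for every $j\in[t]$.
\end{lemma}

\begin{proof}
Let $\lambda_a$ be the convex coefficients and put $z_j=\sum_{a:\,j_a=j}\lambda_a\hat y_a$. From $\sum_jz_j\otimes b_j=0$ we get $z_1=\dots=z_t$. Since $\sum_jz_j=(0,1)$, each $z_j$ equals $(0,1/t)$.
\end{proof}

\section{Adapting a triangulation}\label{sec:tri}

Here we adapt a triangulation of $P$ to an open cover and to a family of closed sets at the same time. Simplices are non-empty in this section and the next.

\begin{theorem}\label{thm:tri}
Let $(O_\gamma\mid\gamma\in\Gamma)$ be a cover of $P$ by relatively open sets, and let $(A_v\mid v\in V)$ be a finite family of closed subsets of $P$. Put $V(x)=\{v\in V\mid x\in A_v\}$. Then there are a triangulation $T$ of $P$ and, for each simplex $\rho\in T$, a point $x_\rho\in\supp(\rho)$ and a non-empty set $J_\rho\subset\Gamma$, such that:
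\begin{enumerate}
\item[(P1)] $x_\rho\in O_\gamma$ for every $\gamma\in J_\rho$;
\item[(P2)] $\dim\rho+|J_\rho|\le\dim\supp(\rho)+1$;
\item[(P3)] if $\rho'\subset\rho$, then $J_{\rho'}\supset J_\rho$ and $V(x_{\rho'})\subset V(x_\rho)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take a triangulation $T_0$ of $P$ so fine that the closed star of each vertex $a$ lies in some $O_{\gamma(a)}$, and let $T_1$ be its barycentric subdivision. A $j$-simplex $\theta\in T_1$ corresponds to a chain $\alpha_0\subsetneq\dots\subsetneq\alpha_j$ of simplices of $T_0$. Put
\[
J_\theta=\{\gamma(a)\mid a\text{ is a vertex of }\alpha_0\}.
\]
Then $\theta\subset\alpha_j\subset O_\gamma$ for all $\gamma\in J_\theta$, and $J_{\theta'}\supset J_\theta$ for every face $\theta'$ of $\theta$. Since $\theta$ contains the barycenter of $\alpha_j$, we have $\supp(\theta)=\supp(\alpha_j)$, and so
\begin{equation}\label{eq:dual}
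\dim\theta+|J_\theta|\le j+\dim\alpha_0+1\le\dim\alpha_j+1\le\dim\supp(\theta)+1.
\end{equation}

\begin{claim}\label{cl:leb}
For every $\varepsilon>0$ there is $\delta(\varepsilon)>0$ with the following property. If $\theta\in T_1$ and $S\subset\theta$ is a non-empty set of diameter at most $\delta(\varepsilon)$, then there is $x\in\theta$ such that $|x'-x|\le\varepsilon$ and $V(x')\subset V(x)$ for all $x'\in S$.
\end{claim}

\begin{proof}
The sets $A_v$ are closed and finite in number. So each $x\in\theta$ is the center of an open ball of radius at most $\varepsilon$ on which $V(\cdot)\subset V(x)$. Take $\delta(\varepsilon)$ smaller than a Lebesgue number of this cover of $\theta$, for each of the finitely many $\theta$.
\end{proof}

Set $\varepsilon_{k-1}=1$ and $\varepsilon_{j-1}=\min\{\varepsilon_j,\delta(\varepsilon_j)/3\}$ for $j=k-1,\dots,0$. Let $T$ be a subdivision of $T_1$ whose simplices have diameter at most $\varepsilon_{-1}$. For $\rho\in T$, let $\theta(\rho)$ be the smallest simplex of $T_1$ containing $\rho$, and put $J_\rho=J_{\theta(\rho)}$. The relative interior of $\rho$ lies in that of $\theta(\rho)$, so the two have the same support. Thus \eqref{eq:dual} gives (P2). The first half of (P3) holds because $\rho'\subset\rho$ implies $\theta(\rho')\subset\theta(\rho)$.

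If $\dim\rho=j$, then the set
\[
S_\rho=\{x\in\theta(\rho)\mid\dist(x,\rho)\le\varepsilon_{j-1}\}
\]
has diameter at most $3\varepsilon_{j-1}\le\delta(\varepsilon_j)$. Let $x_\rho\in\theta(\rho)$ be the point that Claim \ref{cl:leb} provides for $S_\rho$ and $\varepsilon_j$. Then $x_\rho\in\supp(\rho)$, (P1) holds, and $\dist(x_\rho,\rho)\le\varepsilon_j$. If $\rho'$ is a proper face of $\rho$, then $x_{\rho'}\in\theta(\rho)$ and $\dist(x_{\rho'},\rho)\le\varepsilon_{\dim\rho'}\le\varepsilon_{j-1}$. Hence $x_{\rho'}\in S_\rho$, and $V(x_{\rho'})\subset V(x_\rho)$.
\end{proof}

\begin{example}
Let $P$ be a polygon. The simplices $\rho$ with $\gamma\in J_\rho$ form a closed region inside $O_\gamma$, and these regions cover $P$. By (P2), two regions share no triangle and no boundary edge, three meet only at interior vertices, and four never meet. Each additional region costs one dimension. This is the source of the term $-m$ in \eqref{eq:main}.
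\end{example}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

The hypothesis passes to every face of $P$, when the sets are restricted to that face. Replacing $P$ by $\supp(p)$, we may therefore assume that $P\subset\R^{k-1}$ and that $p=0$ is an interior point.

For $K\in\K$, let $O_K$ be the set of points at which no face of $K$ is $t$-balanced. Its complement is a finite union of intersections of the sets $A^i_\tau$, so $O_K$ is open in $P$. Suppose, for a contradiction, that the sets $O_K$ cover $P$. Let $V=[n]\times F(P)$, and for $v=(i,\tau)$ write $A_v=A^i_\tau$ and $y_v=y^i_\tau$. Theorem \ref{thm:tri} gives a triangulation $T$, points $x_\rho$, and subfamilies $J_\rho\subset\K$.

For $v\in V$ and $\sigma\in F(P)$ define
\begin{gather*}
\Sigma_v=\conv\{\hat y_v\otimes b_j\mid j\in[t]\}\subset E,\\
V_\sigma=\{(i,\tau)\in V\mid\tau\subset\sigma\},\qquad Z_\sigma=\sum_{v\in V_\sigma}\Sigma_v.
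\end{gather*}
The vectors $\hat y_v$ with $v\in V_\sigma$ lie in a linear space of dimension $k_\sigma$, so
\begin{equation}\label{eq:dimZ}
\dim Z_\sigma\le(t-1)k_\sigma.
\end{equation}
Each $\Sigma_v$ spans $\hat y_v\otimes\R^{t-1}$ and has $0$ in its relative interior. The points $y_v$ include the vertices of $P$, so the $\hat y_v$ span $\R^k$. Hence $Z=Z_P$ has $0$ in its interior, and so does the polytope
\[
Q=P\times Z\subset\R^{k-1}\times E,
\]
whose dimension is $tk-1$. Put $\Omega=(\R^{k-1}\times E)\setminus\{0\}$. We will show that $\partial Q$ is null-homologous in $\Omega$.

Let $L$ be the full simplex on the vertex set $V\times[t]$, and let $Y\colon|L|\to\R^{k-1}\times E$ be the affine map with
\[
Y(v,j)=(y_v,\hat y_v\otimes b_j).
\]
Let $\Pi$ be the set of pairs $(\rho,H)$, where $\rho\in T$ and $H$ is a non-empty face of $Z_{\supp(\rho)}$. For such a pair, with $\sigma=\supp(\rho)$, let $L(\rho,H)$ be the subcomplex of $L$ whose faces are the sets $\{(v_1,j_1),\dots,(v_l,j_l)\}$, $v_a=(i_a,\tau_a)$, satisfying:
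\begin{itemize}
\item $v_a\in V_\sigma\cap V(x_\rho)$ and $\hat y_{v_a}\otimes b_{j_a}\in H_{v_a}$ for every $a$;
\item the colors $i_1,\dots,i_l$ are distinct and form a face of every $K\in J_\rho$.
\end{itemize}

\begin{claim}\label{cl:avoid}
The map $Y$ sends $|L(\rho,H)|$ into $\Omega$.
\end{claim}

\begin{proof}
Suppose the image of a face contains $0$. By Lemma \ref{lem:sark}, for each $j\in[t]$ the set $\{i_a\mid j_a=j\}$ is balanced at $x_\rho$. These sets are disjoint, and their union is a face of any $K\in J_\rho$. This contradicts $x_\rho\in O_K$.
\end{proof}

\begin{claim}\label{cl:acyclic}
We have $\widetilde H_q(L(\rho,H))=0$ for all $q<\dim\rho+\dim H$. In particular, $L(\rho,H)$ has a vertex.
\end{claim}

\begin{proof}
Each component $H_v$ is a non-empty face of $\Sigma_v$, so it contains some $\hat y_v\otimes b_j$. Hence the colors that occur in pairs $(v,j)$ satisfying the first condition above are exactly those of $N_\sigma(x_\rho)$. Therefore $L(\rho,H)$ is a parallel expansion of $\big(\bigcap_{K\in J_\rho}K\big)[N_\sigma(x_\rho)]$.

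Let $m=|J_\rho|$. By (P2) we have $1\le m\le k_\sigma$, and by (P2) and \eqref{eq:dimZ},
\[
\dim\rho+\dim H\le(k_\sigma-m)+(t-1)k_\sigma=tk_\sigma-m.
\]
By \eqref{eq:main}, the homology vanishes in all degrees $q\le tk_\sigma-m-1$.
\end{proof}

The cells $c=\rho\times G$, with $\rho\in T$ and $G$ a non-empty face of $Z$, form a polytopal subdivision of $Q$. Let $X$ be its barycentric subdivision. Using Lemma \ref{lem:mink}, define
\[
\pi(c)=\Big(\rho,\sum_{v\in V_{\supp(\rho)}}G_v\Big)\in\Pi,\qquad L_c=L(\pi(c)).
\]
Over a proper face of $P$, the cell $c$ may have too large a dimension for Claim \ref{cl:acyclic} to let us map it into $L_c$ directly. We avoid this by factoring through $\Pi$.

\begin{claim}\label{cl:chain}
If $c'\subset c$, then $L_{c'}\subset L_c$. Moreover, there is an augmentation-preserving chain map $\varphi\colon C(X)\to C(L)$ that sends every simplex contained in a cell $c$ to a chain of $L_c$.
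\end{claim}

\begin{proof}
Partially order $\Pi$ by declaring $(\rho',H')\le(\rho,H)$ if $\rho'\subset\rho$ and $H'_v\subset H_v$ for all $v\in V_{\supp(\rho')}$. By (P3), this relation implies $L(\rho',H')\subset L(\rho,H)$. By Lemma \ref{lem:mink}, $\pi$ is order preserving. This proves the first assertion.

The function $\dim\rho+\dim H$ is strictly increasing on $\Pi$. Indeed, let $(\rho',H')<(\rho,H)$. Then $H'\subset\sum_{v\in V_{\supp(\rho')}}H_v$, and a translate of this sum lies in $H$, so $\dim H'\le\dim H$. If $\rho'\ne\rho$, then $\dim\rho'<\dim\rho$. If $\rho'=\rho$, then $H'$ is a proper face of $H$.

Consequently, a $q$-simplex of the order complex of $\Pi$ with largest element $(\rho,H)$ has $q\le\dim\rho+\dim H$. Assign to it the chain complex of $L(\rho,H)$. By Claim \ref{cl:acyclic} and Lemma \ref{lem:carrier}(1), there is a chain map $\psi$ carried by this assignment. Since $X$ is the order complex of the poset of cells, $\pi$ is a simplicial map from $X$ to the order complex of $\Pi$. The map $\varphi=\psi\circ\pi_\#$ has the required property.
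\end{proof}

For a cell $c\subset\partial Q$, put
\[
R_c=\{(1-\lambda)a+\lambda b\mid a\in c,\ b\in Y(|L_c|),\ 0\le\lambda\le1\}.
\]
This set contains $c$ and $Y(|L_c|)$, and it grows with $c$. As $c$ is convex, $R_c$ is star-shaped about each point of $c$, and hence contractible.

\begin{claim}\label{cl:boundary}
For every cell $c\subset\partial Q$ we have $R_c\subset\Omega$.
\end{claim}

\begin{proof}
Let $c=\rho\times G$, and consider a point $(1-\lambda)a+\lambda b$ as above. By Claim \ref{cl:avoid} we may assume $\lambda<1$. Either $\sigma=\supp(\rho)$ is a proper face of $P$, or $G$ is a proper face of $Z$.

In the first case, the $\R^{k-1}$-components of both $a$ and $b$ lie in the convex set $\sigma$, which does not contain $0$.

In the second case, $G$ is the set of maximizers on $Z$ of a linear functional $u\ne0$. Since $0$ is interior to $Z$, we have $u>0$ on $G$. Since $G_v$ maximizes $u$ on $\Sigma_v$ and $0\in\Sigma_v$, we have $u\ge0$ on every $G_v$. So $u$ is positive on the $E$-component of $a$ and non-negative on that of $b$. It is therefore positive on the $E$-component of $(1-\lambda)a+\lambda b$.
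\end{proof}

If $tk=1$, then $\Omega$ is empty, and Claims \ref{cl:avoid} and \ref{cl:acyclic} already contradict each other. So let $tk\ge2$. Order the vertices of $X$ and of $L$, so that the inclusion of $X$ and the map $Y$ induce chain maps $\iota$ and $Y_\#$ into singular chains. Let $\beta$ be the sum of the coherently oriented top-dimensional simplices of $X$. Since $0$ is interior to $Q$, the cycle $\iota(\partial\beta)$ is non-zero in $\widetilde H_{tk-2}(\Omega)$.

To each simplex of $X$ lying in $\partial Q$, assign the singular chain complex of $R_c$, where $c$ is the smallest cell containing that simplex. On $\partial Q$, both $\iota$ and $Y_\#\varphi$ are carried by this assignment. By Claim \ref{cl:boundary} and Lemma \ref{lem:carrier}(2), $\iota(\partial\beta)$ is homologous in $\Omega$ to
\[
Y_\#\varphi(\partial\beta)=\partial\,Y_\#\varphi(\beta).
\]
By Claims \ref{cl:avoid} and \ref{cl:chain}, $Y_\#\varphi(\beta)$ is a chain in $\Omega$. Thus $\iota(\partial\beta)$ is null-homologous in $\Omega$, a contradiction. \qed

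\begin{remark}
Suppose that all the sets $A^i_\tau$ are open instead, and that \eqref{eq:main} also holds for all supersets of $N_\sigma(x)$. The latter is automatic for matroids and in the setting of Theorem \ref{thm:sel}. Then the conclusion still holds. Replace each $A^i_\tau$ by the closed set of points at distance at least $\varepsilon$ from $P\setminus A^i_\tau$. By compactness of the faces, for small $\varepsilon$ each new set $N_\sigma(x')$ contains an old set $N_\sigma(x)$ with $x\in\sigma$. So Theorem \ref{thm:main} applies to the smaller sets.
\end{remark}

\section{Sharpness: proofs of Theorems \ref{thm:robust} and \ref{thm:iff}}\label{sec:sharp}

Let $M$ be a matroid on $[n]$ and $\C$ a non-empty family of subsets of $[n]$. For each $C\in\C$, take the complex of independent subsets of $C$. Theorem \ref{thm:main} then gives a point at which every $C\in\C$ contains an independent $t$-balanced set, provided that
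\begin{equation}\label{eq:matroid}
r(N_\sigma(x)\cap C_1\cap\dots\cap C_m)\ge tk_\sigma-m+1
\end{equation}
for all $x\in\sigma\in F(P)$, $1\le m\le k_\sigma$, and distinct $C_1,\dots,C_m\in\C$. The next lemma shows that when $t=1$ or $M$ is free, the failure of any one of these inequalities allows a counterexample.

\begin{lemma}\label{lem:sharp}
Assume that $t=1$ or $M$ is free. Let $P=\Delta^{k-1}$ with barycenter $p$, let $\sigma\in F(P)$, and let $1\le m\le k_\sigma$. Suppose that $U,C_1,\dots,C_m\subset[n]$ satisfy
\[
r(U\cap C_1\cap\dots\cap C_m)\le tk_\sigma-m.
\]
Then there are closed sets $A^i_\tau$, non-empty only for vertices $\tau$, such that:
\begin{enumerate}
\item for $x\in\tau\in F(P)$, we have $N_\tau(x)=U$ if $\tau\subset\sigma$, and $N_\tau(x)=[n]$ otherwise;
\item there is no point at which each of $C_1,\dots,C_m$ contains an independent $t$-balanced set.
\end{enumerate}
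\end{lemma}

\begin{proof}
Let $\sigma=\conv\{e_1,\dots,e_h\}$, and write $A^i_j$ for $A^i_{e_j}$. We first partition $U$ into sets $U_0,U_1,\dots,U_m$ with
\begin{equation}\label{eq:part}
r(U_0)\le t(h-m)\qquad\text{and}\qquad|U_l\cap C_l|\le t-1\quad(l\in[m]).
\end{equation}
Start with $U_0=U\cap C_1\cap\dots\cap C_m$, and put each other element of $U$ into some $U_l$ such that $C_l$ does not contain it. This suffices if $t=1$. If $M$ is free, then $|U_0|\le t(h-m)+m(t-1)$, and we move up to $t-1$ elements of $U_0$ into each $U_l$.

Let $S_i=\{l\}$ for $i\in U_l$ with $l\ge1$, and $S_i=\{m+1,\dots,h\}$ for $i\in U_0$. Fix $0<\varepsilon<1/h$. For $i\in U$ and $j\le h$ define
\[
A^i_j=\begin{cases}
\{x\in\sigma\mid x_j\ge\varepsilon\}&\text{if }j\in S_i,\\
\{x\in\sigma\mid x_j\ge1/h\text{ and }x_l\le\varepsilon\text{ for all }l\in S_i\}&\text{if }j\notin S_i.
\end{cases}
\]
Let $A^i_j=\emptyset$ for $i\notin U$ and $j\le h$, and let $A^i_j=P$ for all $i$ when $j>h$.

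Let $i\in U$ and $x\in\sigma$. Either $x_j\ge\varepsilon$ for some $j\in S_i$, or a largest coordinate $x_j$ has $j\notin S_i$ and satisfies the second condition. In both cases $x\in A^i_j$ for some $j$ with $x_j>0$. This gives (1).

Suppose that (2) fails at $x$. A balanced set must use every vertex of $P$. So for each $l\in[m]$ there is an independent set $B_l\subset C_l$ whose colors are assigned to indices $j\in[k]$, with at least $t$ colors for each index, so that $x\in A^i_j$ when $i$ is assigned to $j$. Colors assigned to an index $j\le h$ belong to $U$.

By \eqref{eq:part}, some color $i\in B_l\setminus U_l$ is assigned to $l$. Then $l\notin S_i$, so $x_l\ge1/h>\varepsilon$. This holds for every $l\in[m]$. It follows that a color of $U_l$, $l\ge1$, cannot be assigned to any index $j\le h$ other than $l$. Thus, in $B_1$, all colors assigned to $m+1,\dots,h$ lie in $U_0$, and so does at least one color assigned to $1$. Hence $r(U_0)\ge t(h-m)+1$, contradicting \eqref{eq:part}.
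\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:robust}]
Let $M$ be free, and let $\C$ consist of the complements of the $s$-subsets of $[n]$. With $h=k_\sigma$, the left side of \eqref{eq:matroid} is at least $f(h)-ms$. For $s=0$ this equals $th$. For $s\ge1$,
\[
f(h)-ms-(th-m+1)=(s-1)(h-m)\ge0.
\]
So \eqref{eq:matroid} holds, which proves the first statement.

For the second, fix a face $\sigma$ of $\Delta^{k-1}$. Take $n\ge f(k)$ and $U\subset[n]$ with $|U|=f(k_\sigma)-1$. If $s=0$, let $m=1$ and $C_1=[n]$. If $s\ge1$, let $m=k_\sigma$, and let $C_1,\dots,C_m$ be the complements of pairwise disjoint $s$-subsets of $U$. In both cases $|U\cap C_1\cap\dots\cap C_m|=tk_\sigma-m$, so Lemma \ref{lem:sharp} gives sets for which the conclusion fails. As $f$ is strictly increasing, these sets satisfy the required bound on every face except $\sigma$, where they miss it by one.
\end{proof}

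\begin{proof}[Proof of Theorem \ref{thm:iff}]
If every color is a Komiya cover, then $N_\sigma(x)=[n]$, so \eqref{eq:iff} implies \eqref{eq:matroid}. The converse is Lemma \ref{lem:sharp} with $\sigma=\Delta^{k-1}$ and $U=[n]$.
\end{proof}

\section{Applications: proofs of Theorems \ref{thm:secret}--\ref{thm:hyper}}\label{sec:appl}

\begin{proof}[Proof of Theorem \ref{thm:secret}]
Truncating $M$, we may assume that it has rank $k-1$. For each $z\in P$, the set of points $x$ that work for $z$ is closed. By compactness it suffices to treat finitely many points $z_1,\dots,z_q$.

Introduce new colors $a_1,\dots,a_q$ with $A^{a_l}_P=P$ and $y^{a_l}_P=z_l$, all their other sets being empty. Let $K_l$ consist of the sets $B$ and $B\cup\{a_l\}$ with $B$ independent in $M$. This is a matroid, and the intersection of two or more of the $K_l$ is $M$.

We check \eqref{eq:main} with $t=1$. On a proper face $\sigma$, the rank in question is at least $k_\sigma$. On $P$, it is $k$ if $m=1$, and it is $k-1\ge k-m+1$ if $m\ge2$. So there is a point at which every $K_l$ has a balanced face. Removing $a_l$ from that face, if present, gives the set $B$ required for $z_l$.
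\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cake}]
Identify a partition with its vector of lengths $x\in\Delta^{k-1}$. For $i\ne a$, let $A^i_{e_j}$ be the set of partitions in which player $i$ prefers piece $j$, and let all other sets be empty. If piece $j$ is non-empty, then $e_j\in\supp(x)$. So by hypothesis every $N_\sigma(x)$ has rank $k-1$ in the contraction $M/a$.

Apply Theorem \ref{thm:secret} to $M/a$, with $p$ the barycenter. For $z=e_j$, the at most $k-1$ vertices obtained must be exactly the vertices other than $e_j$. The corresponding players form a basis of $M/a$, and hence a basis of $M$ together with $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cakes}]
The partitions form the polytope $P=(\Delta^{\ell-1})^d$ of dimension $k-1$, whose vertices correspond to $d$-tuples of pieces. For a vertex $v$, let $A^i_v$ be the set of partitions in which player $i$ prefers $v$. Let all other sets be empty, and let $p$ be the barycenter. A $d$-tuple of pieces that are non-empty in $x$ is a vertex of $\supp(x)$. Hence $|N_\sigma(x)|\ge f(k)\ge f(k_\sigma)$, and Theorem \ref{thm:robust} applies.

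It remains to find a team inside each set $B$ balanced at the resulting partition, and here we argue as in \cite{MZ}. Write $p=\sum_{i\in B}\lambda_iv_i$ as a convex combination, where player $i$ prefers $v_i$. The weights $\ell\lambda_i$ form a fractional matching of total weight $\ell$ in the $d$-partite hypergraph whose edges are the tuples $v_i$. F\"uredi \cite{Furedi} proved that for $d\ge2$, the matching number of a $d$-partite hypergraph is at least its fractional matching number divided by $d-1$. So at least $\ell/(d-1)$ of the tuples are pairwise disjoint, and their owners form the team.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyper}]
Let $n=t(d+1)$, and write the hyperplanes as $\{x\mid\langle a_i,x\rangle=c_i\}$ with $|a_i|=1$. Any $d$ of the normals $a_i$ are linearly independent. Given $\eta>0$, rescale the arrangement so that $|c_i|\le\eta$ for all $i$. Let $P$ be the convex hull of a finite subset of the unit sphere containing all the points $\pm a_i$. Choose this subset so dense that $p=0$ is interior to $P$ and all proper faces have diameter at most $\eta$.

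Adapting a device of \cite{FZ}, for each vertex $v$ let $A^i_v$ be the union of the proper faces containing $v$. If $v=\epsilon a_i$ with $\epsilon=\pm1$, add to $A^i_v$ the points of $P$ in the half-space
\[
H_i^\epsilon=\{x\mid\epsilon(\langle a_i,x\rangle-c_i)\ge0\}.
\]
Let all other sets be empty. Each color is then a Komiya cover. Theorem \ref{thm:robust} with $s=0$ gives a point $x$, disjoint sets $B_1,\dots,B_t$, and vertices $v_i$ such that $x\in A^i_{v_i}$ and $0\in\conv\{v_i\mid i\in B_j\}$ for each $j$.

We show that $x$ is interior to $P$ for some $\eta$. Otherwise let $\eta\to0$. For each $i\in B_1$, either $|v_i-x|\le\eta$, or $v_i=\pm a_i$ and $\langle v_i,x\rangle\ge-\eta$. Pass to a subsequence on which $B_1$ and these alternatives are constant, $x\to\xi$, and $v_i\to u_i$. Then $|\xi|=1$, and each $u_i$ either equals $\xi$, or equals $\pm a_i$ and satisfies $\langle u_i,\xi\rangle\ge0$. Also $0=\sum_{i\in B_1}\lambda_iu_i$ for some convex coefficients $\lambda_i$. Taking inner products with $\xi$ shows that each $u_i$ with $\lambda_i>0$ is of the form $\pm a_i$ and is orthogonal to $\xi$. But at most $d-1$ normals are orthogonal to $\xi$, and they are linearly independent. This is a contradiction.

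So let $x$ be interior. Then $v_i=\epsilon_ia_i$ and $x\in H_i^{\epsilon_i}$ for every $i\in\bigcup_jB_j$. Linear independence forces $|B_j|\ge d+1$, so the $B_j$ partition $[n]$ into sets of size $d+1$. It also forces all $d+1$ coefficients in $0\in\conv\{\epsilon_ia_i\mid i\in B_j\}$ to be positive. Hence $\bigcap_{i\in B_j}H_i^{\epsilon_i}$ is bounded.

At most $d$ of the hyperplanes pass through $x$, and their normals are independent. A small displacement therefore moves $x$ into the interior of all $n$ half-spaces $H_i^{\epsilon_i}$. Each $\bigcap_{i\in B_j}H_i^{\epsilon_i}$ is thus bounded and has non-empty interior, so it is the simplex bounded by the group $B_j$. The displaced point is interior to all $t$ simplices.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH}
R.~Aharoni and P.~Haxell.
\newblock Hall's theorem for hypergraphs.
\newblock {\em J. Graph Theory}, 35(2):83--88, 2000.

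\bibitem{Asada}
M.~Asada, F.~Frick, V.~Pisharody, M.~Polevy, D.~Stoner, L.~H. Tsang, and Z.~Wellner.
\newblock Fair division and generalizations of Sperner- and KKM-type results.
\newblock {\em SIAM J. Discrete Math.}, 32(1):591--610, 2018.

\bibitem{BO}
I.~B\'ar\'any and S.~Onn.
\newblock Colourful linear programming and its relatives.
\newblock {\em Math. Oper. Res.}, 22(3):550--567, 1997.

\bibitem{Bj}
A.~Bj\"orner.
\newblock The homology and shellability of matroids and geometric lattices.
\newblock In {\em Matroid Applications}, pages 226--283. Cambridge Univ. Press, 1992.

\bibitem{FZ}
F.~Frick and S.~Zerbib.
\newblock Colorful coverings of polytopes and piercing numbers of colorful $d$-intervals.
\newblock {\em Combinatorica}, 39(3):627--637, 2019.

\bibitem{Furedi}
Z.~F\"uredi.
\newblock Maximum degree and fractional matchings in uniform hypergraphs.
\newblock {\em Combinatorica}, 1(2):155--162, 1981.

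\bibitem{Gale}
D.~Gale.
\newblock Equilibrium in a discrete exchange economy with money.
\newblock {\em Internat. J. Game Theory}, 13(1):61--64, 1984.

\bibitem{KarDual}
R.~N. Karasev.
\newblock Dual theorems on central points and their generalizations.
\newblock {\em Sb. Math.}, 199(10):1459--1479, 2008. arXiv:0909.4915.

\bibitem{KarTop}
R.~N. Karasev.
\newblock A topological central point theorem.
\newblock {\em Topology Appl.}, 159(3):864--868, 2012.

\bibitem{KKM}
B.~Knaster, C.~Kuratowski, and S.~Mazurkiewicz.
\newblock Ein Beweis des Fixpunktsatzes f\"ur $n$-dimensionale Simplexe.
\newblock {\em Fund. Math.}, 14(1):132--137, 1929.

\bibitem{Komiya}
H.~Komiya.
\newblock A simple proof of K-K-M-S theorem.
\newblock {\em Econom. Theory}, 4(3):463--466, 1994.

\bibitem{MO}
L.~Mart\'inez-Sandoval and A.~Olvera-Sampieri.
\newblock Pushed colorful polytopal KKMS theorem and orthogonal star transversals.
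\newblock arXiv:2610.17157, 2026.

\bibitem{McG}
D.~McGinnis.
\newblock Matroid colorings of KKM covers.
\newblock arXiv:2409.03026, 2024.

\bibitem{MZ}
D.~McGinnis and S.~Zerbib.
\newblock A sparse colorful polytopal KKM theorem.
\newblock arXiv:2112.14421, 2021.

\bibitem{Mesh}
R.~Meshulam.
\newblock The clique complex and hypergraph matching.
\newblock {\em Combinatorica}, 21(1):89--94, 2001.

\bibitem{MS}
F.~Meunier and F.~E. Su.
\newblock Multilabeled versions of Sperner's and Fan's lemmas and applications.
\newblock {\em SIAM J. Appl. Algebra Geom.}, 3(3):391--411, 2019.

\bibitem{Sark}
K.~S. Sarkaria.
\newblock Tverberg's theorem via number fields.
\newblock {\em Israel J. Math.}, 79:317--320, 1992.

\bibitem{SchSob}
P.~Schnider and P.~Sober\'on.
\newblock Combinatorial depth measures for hyperplane arrangements.
\newblock In {\em 39th International Symposium on Computational Geometry}, 2023.

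\bibitem{SS}
E.~Segal-Halevi and W.~Suksompong.
\newblock How to cut a cake fairly: a generalization to groups.
\newblock {\em Amer. Math. Monthly}, 128(1):79--83, 2021.

\bibitem{Shapley}
L.~S. Shapley.
\newblock On balanced games without side payments.
\newblock In {\em Mathematical Programming}, pages 261--290. Academic Press, 1973.

\bibitem{ShihLee}
M.~Shih and S.~Lee.
\newblock Combinatorial formulae for multiple set-valued labellings.
\newblock {\em Math. Ann.}, 296(1):35--61, 1993.

\bibitem{SobFair}
P.~Sober\'on.
\newblock Fair distributions for more participants than allocations.
\newblock arXiv:2110.03600, 2021.

\bibitem{SobSel}
P.~Sober\'on.
\newblock KKM theorems and discrete geometry beyond matroids.
\newblock arXiv:2606.16832, 2026.

\bibitem{Woodall}
D.~R. Woodall.
\newblock Dividing a cake fairly.
\newblock {\em J. Math. Anal. Appl.}, 78(1):233--247, 1980.

\end{thebibliography}

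\end{document}
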